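\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\cocharge}{cocharge}
\DeclareMathOperator{\shape}{shape}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Triangle-free horizontal-strip LLT polynomials]{A short proof of the Schur expansion of triangle-free horizontal-strip LLT polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tom expanded a horizontal-strip LLT polynomial in Schur functions, by means of a generalized cocharge, when no three of its rows pairwise attack. We give a short proof of this formula that assumes only textbook facts about the RSK correspondence. Under RSK, the generalized cocharge becomes a statistic on fillings that is computed from longest weakly increasing subsequences. A row of $1$'s contributes the same amount to this statistic as to the number of inversions, and symmetry reduces the theorem to that observation.
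\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The LLT polynomials $G_{\bm\lambda}(\bm x;q)$ of Lascoux, Leclerc, and Thibon \cite{LLT} are $q$-analogues of products of skew Schur functions. In the form given to them by Haglund, Haiman, Loehr, Remmel, and Ulyanov \cite{HHLRU}, they enumerate fillings of a tuple $\bm\lambda$ of skew shapes by inversions. They appear in the combinatorial formula for Macdonald polynomials \cite{HHL} and in the shuffle theorem \cite{CM}. Their Schur coefficients lie in $\mathbb N[q]$ by a theorem of Grojnowski and Haiman \cite{GH}, and much work has gone into describing these coefficients by statistics on tableaux.

The model for such a description is the formula of Lascoux and Sch\"utzenberger \cite{LS},
\begin{equation}
\tilde H_\lambda(\bm x;q)=\sum_{T\in\SSYT(\lambda)}q^{\cocharge(T)}s_{\shape(T)},
\end{equation}
which covers tuples of nested rows. Roberts \cite{Roberts} treated tuples of small diameter by dual equivalence, and Huh, Nam, and Yoo \cite{HNY} treated the tuples of single cells that come from melting lollipops. Alexandersson and Uhlin \cite{AU} used a variant of RSK to obtain a charge formula for strips that come from a skew shape with at most two cells in each column.

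Tom \cite{Tom} attached a weighted graph $\Pi$ to any tuple of rows, and extended the formula of Alexandersson and Uhlin by proving that
\begin{equation}\label{eq:intro}
G_{\bm\lambda}(\bm x;q)=\sum_{T\in\SSYT(\alpha)}q^{\cocharge_\Pi(T)}s_{\shape(T)}
\end{equation}
if $\Pi$ has no triangle. He later showed that the graph determines the polynomial for every tuple of rows \cite{Tom2}. Recently, Jiang, Jing, and Liu \cite{JJL} gave a tableau formula for arbitrary tuples of vertical strips, in which the exponents are assigned by a global comparison procedure rather than by $\cocharge_\Pi$.

The only earlier proof of \eqref{eq:intro} that we know is the one in \cite{Tom}. It establishes three local linear relations among LLT polynomials, shows that the components of $\Pi$ are caterpillars, and rearranges the rows so that a recurrence applies. It then verifies the same recurrence on the tableau side, by a bijection whose effect on cocharge is followed through jeu de taquin.

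In this paper we prove \eqref{eq:intro} without linear relations, rearrangements of rows, or any analysis of slides. Section~\ref{sec:background} fixes notation and states the facts about RSK that we assume. In Section~\ref{sec:graph} we place the cells on the real line, read off the edge weights of $\Pi$, and recall why $G_{\bm\lambda}$ is symmetric. Section~\ref{sec:formula} proves the formula in two stages. First, RSK turns the right side of \eqref{eq:intro} into a sum over the same fillings as the left side, with a new statistic that we call the defect. Second, we show that defect and inversion number are equidistributed among the fillings with a given last entry. If that entry is $1$, this follows directly from the case of fewer rows. Symmetry then gives all other values of the last entry.

\section{Background}\label{sec:background}

We work with variables $\bm x=(x_1,\ldots,x_m)$, where $m$ is arbitrary, and write $[m]=\{1,\ldots,m\}$. Tableaux are semistandard and drawn in French notation, so $T_{1,k}$ is the $k$th entry of the bottom row. The set of tableaux of partition shape that contain $\alpha_i$ copies of each letter $i$ is denoted $\SSYT(\alpha)$. The \emph{Schur function} $s_\mu$ is the sum of the monomials $\bm x^P$ over tableaux $P$ of shape $\mu$ with entries in $[m]$, where $\bm x^P$ has a factor $x_a$ for each entry $a$.

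For integers $a>b\geq0$, the \emph{row} $R=a/b$ has one cell of each \emph{content} in $c(R)=\{b,\ldots,a-1\}$. A \emph{horizontal-strip} is a tuple $\bm\lambda=(R_1,\ldots,R_n)$ of rows. A \emph{filling} $\bm T$ of $\bm\lambda$ puts an element of $[m]$ in each cell so that the entries weakly increase with the content along each row.

\begin{definition}\label{def:llt}
Take $i<j$, a cell of $R_i$ with content $c$, and a cell of $R_j$ with content $c'$. The two cells \emph{attack} if $c=c'$ or $c=c'+1$. They form an \emph{inversion} of $\bm T$ if $c=c'$ and the cell of $R_i$ has the strictly larger entry, or if $c=c'+1$ and the cell of $R_j$ has the strictly larger entry. With $\inv(\bm T)$ the number of inversions, the \emph{LLT polynomial} is the sum over fillings
\begin{equation}
G_{\bm\lambda}(\bm x;q)=\sum_{\bm T}q^{\inv(\bm T)}\bm x^{\bm T}.
\end{equation}
\end{definition}

For a word $w$, let $|w|$ be its length and let $L(w)$ be the greatest length of a weakly increasing subsequence. The \emph{reading word} of a skew tableau $S$ lists its rows from top to bottom, each from left to right, and $L(S)$ means $L$ of this word. The following standard facts are the only results that we use without proof.

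\begin{theorem}\label{thm:rsk}\cite[Sections 2.1, 3.1, 3.2, and 4.1]{Fulton}
\begin{enumerate}
\item A skew tableau and its rectification have Knuth equivalent reading words.
\item Knuth equivalent words have the same value of $L$, and they remain Knuth equivalent when all letters outside a given interval are erased.
\item The RSK correspondence is a bijection from tuples $(w_1,\ldots,w_n)$ of weakly increasing words in $[m]$ with $|w_k|=\alpha_k$ to pairs $(P,Q)$ of tableaux of the same shape, where $P$ has entries in $[m]$ and $Q\in\SSYT(\alpha)$. The entries of $P$ are the letters of $w_1\cdots w_n$.
\item Form a pair $(a,k)$ for each letter $a$ of each $w_k$, sort these pairs lexicographically, and let $w^*$ be the word of second coordinates. Then the reading word of $Q$ is Knuth equivalent to $w^*$.
\end{enumerate}
\end{theorem}

\section{A description of the weighted graph on the real line}\label{sec:graph}

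We start with the graph introduced in \cite[Section 3]{Tom}.

\begin{definition}
Let $\bm\lambda=(R_1,\ldots,R_n)$. Sort the rows by their largest contents, breaking ties by their order in the tuple, and call the sorted rows $V_1,\ldots,V_n$. These are the vertices of the \emph{weighted graph} $\Pi=\Pi(\bm\lambda)$, and $V_i$ has weight $\alpha_i=|V_i|$. Two rows are adjacent if a cell of one attacks a cell of the other. If $\{V_i,V_j\}=\{R,R'\}$ and $R$ comes before $R'$ in the tuple $\bm\lambda$, put
\begin{equation}\label{eq:M}
M_{i,j}=\begin{cases}|c(R)\cap c(R')|&\text{if }\min c(R)\leq\min c(R'),\\ |c(R)\cap(c(R')+1)|&\text{otherwise.}\end{cases}
\end{equation}
This is the weight of the edge, and it is zero for nonadjacent rows. We call $\bm\lambda$ \emph{triangle-free} if $\Pi$ is.
\end{definition}

It is convenient to use adjusted contents, as in \cite[Section 4]{BHMPS}. Choose $0<\epsilon_1<\cdots<\epsilon_n<1$, and identify the cell of content $c$ in $R_k$ with the real number $c+\epsilon_k$. Two cells are then at distance exactly $1$ if and only if they are neighbours in a row. Definition~\ref{def:llt} becomes the statement that
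\begin{center}
\emph{cells $p<p'$ attack if $p'-p<1$,\\ and form an inversion if in addition $\bm T(p)>\bm T(p')$.}
\end{center}
We have $V_j=\{\ell_j,\ell_j+1,\ldots,r_j\}$ with $r_1<\cdots<r_n$, and we call $r_n$ the \emph{last cell} of $\bm\lambda$. When we shorten, lengthen, or delete rows, the remaining cells keep their positions. Define
\begin{equation}
U_j=\{p\in V_1\cup\cdots\cup V_{j-1}:\ p>\ell_j-1\}.
\end{equation}

\begin{example}\label{ex:graph}
Take $\bm\lambda=(6/5,9/6,7/2,4/0)$, as in \cite[Example 4.7]{Tom}, and $\epsilon_k=k/10$. Then
\begin{align*}
V_1&=\{0.4,\,1.4,\,2.4,\,3.4\}, & U_1&=\emptyset,\\
V_2&=\{5.1\}, & U_2&=\emptyset,\\
V_3&=\{2.3,\,3.3,\,4.3,\,5.3,\,6.3\}, & U_3&=\{1.4,\,2.4,\,3.4,\,5.1\},\\
V_4&=\{6.2,\,7.2,\,8.2\}, & U_4&=\{5.3,\,6.3\}.
\end{align*}
The nonzero edge weights are $M_{1,3}=3$, $M_{2,3}=1$, and $M_{3,4}=2$.
\end{example}

The next lemma contains all that we need to know about $\Pi$. Its last two parts correspond to parts of \cite[Proposition 3.21]{Tom}.

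\begin{lemma}\label{lem:graph}
Let $i<j$.
\begin{enumerate}
\item If $p\in U_j$, then exactly one cell of $V_j$ lies in the interval $(p,p+1)$. No cell of $V_1\cup\cdots\cup V_{j-1}$ outside $U_j$ attacks a cell of $V_j$.
\item We have $M_{i,j}=|V_i\cap U_j|$.
\item If $\bm\lambda$ is triangle-free, then distinct cells of $U_j$ are at distance at least $1$, and $|U_j|\leq\alpha_j$.
\item If $\bm\lambda$ is triangle-free and $M_{i,j}>0$, then $V_k\subseteq U_j$ for $i<k<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cells of $U_j$ lie in $(\ell_j-1,r_j)$ and are not congruent to $\ell_j$ modulo $1$. The other cells of $V_1\cup\cdots\cup V_{j-1}$ are less than $\ell_j-1$.

(2) In both cases of \eqref{eq:M}, $M_{i,j}$ counts the attacking pairs $p<p'$ between the two rows in which $p$ belongs to the row that begins further left. If that row is $V_i$, apply Part 1. If it is $V_j$, then $V_i\subseteq(\ell_j,r_j)$, so each cell of $V_i$ is the $p'$ of exactly one such pair and both sides equal $\alpha_i$.

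(3) Two cells of $U_j$ at distance less than $1$ would lie in adjacent rows, and by Part 1 these rows would form a triangle with $V_j$. The bound follows because $U_j$ lies in the open interval $(\ell_j-1,r_j)$ of length $\alpha_j$.

(4) By Part 2 we have $r_i\in U_j$. If $\ell_k<r_i$, then since $r_i<r_k$ the row $V_k$ has a cell in $(r_i,r_i+1)$. That cell is in $U_j$, contrary to Part 3. So $\ell_k>r_i$, and $V_k\subseteq U_j$.
\end{proof}

The symmetry of LLT polynomials goes back to \cite{LLT}. For horizontal-strips, the induction of Haglund, Haiman, and Loehr \cite[Section 10]{HHL} takes only a few lines, and we include a version of it for completeness.

\begin{proposition}\label{prop:sym}
The polynomial $G_{\bm\lambda}(\bm x;q)$ is symmetric in $\bm x$.
\end{proposition}

\begin{proof}
Let $X\subseteq\mathbb R$ be finite, and let $E$ be a set of pairs $(p,p')$ from $X$ with $0<p'-p\leq1$. Call $E$ \emph{closed} if, along with $(p,p')$, it contains every pair $(s,s')$ from $X$ with $p\leq s<s'\leq p'$. Give a pair the weight $q$ if $p'-p<1$ and the weight $0$ if $p'-p=1$. For any function $T:X\to[m]$, let $\wt(T)$ be the product of the weights of the pairs in $E$ with $T(p)>T(p')$. Then $G_{\bm\lambda}=\sum_T\wt(T)\bm x^T$ when $X$ is the set of cells and $E$ is the closed set of all pairs at distance at most $1$.

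To prove symmetry in $x_a$ and $x_{a+1}$, fix the positions and values of all entries other than $a$ and $a+1$. The pairs involving those entries contribute a constant factor. So it suffices to show that
\[
g(X,E)=\sum_{T:X\to\{1,2\}}\wt(T)\bm x^T
\]
is symmetric in $x_1,x_2$ for every closed $E$. We use induction on $|E|$, starting from $g(X,\emptyset)=(x_1+x_2)^{|X|}$.

Let $(p,p')$ be a longest pair in $E$, and let $\theta$ be its weight. Removing it leaves a closed set $E'$, and this affects only the terms with $T(p)=2$ and $T(p')=1$. In such a term, each of the $k$ points strictly between $p$ and $p'$ contributes exactly one factor $q$ through its pairs with $p$ and $p'$. No other pair in $E'$ that involves $p$ or $p'$ contributes. Hence
\[
g(X,E)=g(X,E')+(\theta-1)q^kx_1x_2\,g(X\setminus\{p,p'\},E''),
\]
where $E''$ is the closed set of pairs in $E$ that avoid $p$ and $p'$. Both terms on the right are symmetric by induction.
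\end{proof}

\section{The combinatorial formula}\label{sec:formula}

We now recall Tom's statistic and state his theorem.

\begin{definition}\label{def:cocharge}
Let $S$ be a tableau of partition shape $\mu$ whose smallest letter occurs $\gamma$ times. Let $f(S)$ be the largest integer $t\geq0$ such that
\begin{equation}\label{eq:f}
t\leq\gamma,\qquad t\leq\mu_1-\mu_2,\qquad S_{2,k}>S_{1,k+t}\ \text{ for }1\leq k\leq\mu_2.
\end{equation}
For $T\in\SSYT(\alpha)$ and $i<j$, let $T|_{i,j}$ be the rectification of the part of $T$ with entries in $[i,j]$. Put $\cocharge_{i,j}(T)=\alpha_i-f(T|_{i,j})$ and
\begin{equation}
\cocharge_\Pi(T)=\sum_{i<j}\min\{M_{i,j},\cocharge_{i,j}(T)\}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}\cite[Theorem 4.6]{Tom}
If the horizontal-strip $\bm\lambda$ is triangle-free, with weighted graph $\Pi$ and vertex weights $\alpha$, then
\begin{equation}\label{eq:main}
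G_{\bm\lambda}(\bm x;q)=\sum_{T\in\SSYT(\alpha)}q^{\cocharge_\Pi(T)}s_{\shape(T)}.
\end{equation}
\end{theorem}

Our proof passes through a second statistic on fillings.

\begin{definition}
For a word $w$, put $d(w)=|w|-L(w)$. Given a filling $\bm T$ of $\bm\lambda$, let $w_j$ be the word of entries in $V_j$. Let $u_j$ be the word of entries in $U_j$, read row by row in the order $V_1,V_2,\ldots$, each row from left to right. The \emph{defect} of $\bm T$ is
\begin{equation}
\dft(\bm T)=\sum_{j=1}^n d(u_jw_j),
\end{equation}
and we write $D_{\bm\lambda}(\bm x;q)=\sum_{\bm T}q^{\dft(\bm T)}\bm x^{\bm T}$.
\end{definition}

\begin{example}
In Example~\ref{ex:graph}, take $(w_1,w_2,w_3,w_4)=(1223,2,11233,133)$. Then $u_3=2232$ and $u_4=33$, so
\[
\dft(\bm T)=d(2232\,11233)+d(33\,133)=3+1=4.
\]
The recording tableau of these words is
\[
Q=\begin{array}{ccccccccc}3\\2&3&4\\1&1&1&1&3&3&3&4&4\end{array}
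\]
and $\cocharge_\Pi(Q)=\min\{3,2\}+\min\{1,1\}+\min\{2,1\}=4$ as well. Defect and inversion number need not agree on a given filling. The filling $(1111,2,33333,444)$ has defect $0$ and four inversions.
\end{example}

We first show that $D_{\bm\lambda}$ is the right side of \eqref{eq:main}. This rests on a simpler description of $f$.

\begin{lemma}\label{lem:f}
Let $S$ be a tableau of partition shape, and let $S^-$ be the skew tableau left after erasing all copies of its smallest letter. Then $f(S)=L(S)-L(S^-)$.
\end{lemma}

\begin{proof}
Use the notation of Definition~\ref{def:cocharge}. A weakly increasing subsequence of the reading word moves strictly to the right in $S$, so $L(S)=\mu_1$. Suppose such a subsequence begins with exactly $k\geq1$ entries from above the bottom row. The last of them lies in column $k$ or beyond, so $k\leq\mu_2$ and that entry is at least $S_{2,k}$. We may therefore replace these $k$ entries by $S_{2,1},\ldots,S_{2,k}$. It follows that $L(S^-)$ is the largest of the numbers
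\[
\mu_1-\gamma,\qquad \mu_2,\qquad k+(\mu_1-l+1)\ \text{ for }S_{2,k}\leq S_{1,l}.
\]
For $t\geq0$, the three conditions in \eqref{eq:f} say precisely that the numbers of these three kinds are at most $\mu_1-t$. So the largest such $t$ is $\mu_1-L(S^-)$.
\end{proof}

\begin{proposition}\label{prop:rsk}
If $\bm\lambda$ is triangle-free, then
\begin{equation}
D_{\bm\lambda}(\bm x;q)=\sum_{Q\in\SSYT(\alpha)}q^{\cocharge_\Pi(Q)}s_{\shape(Q)}.
\end{equation}
In particular, $D_{\bm\lambda}$ is symmetric in $\bm x$.
\end{proposition}

\begin{proof}
Let $(P,Q)$ correspond under RSK to the words $(w_1,\ldots,w_n)$ of a filling $\bm T$. Since $\bm x^{\bm T}=\bm x^P$, it suffices to prove that $\dft(\bm T)=\cocharge_\Pi(Q)$.

Fix $i<j$, and put $S=Q|_{i,j}$ and $y=w_{i+1}\cdots w_j$. By Theorem~\ref{thm:rsk}, the reading words of $S$ and $S^-$ are Knuth equivalent to the restrictions of $w^*$ to $[i,j]$ and $[i+1,j]$. Weakly increasing subsequences of the first restriction, and those of $w_iy$, both amount to collections of pairs $(a,k)$ with $i\leq k\leq j$ that can be listed with both coordinates weakly increasing. Thus $L(S)=L(w_iy)$, and likewise $L(S^-)=L(y)$. Lemma~\ref{lem:f} gives
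\begin{equation}\label{eq:cij}
\cocharge_{i,j}(Q)=\alpha_i-L(w_iy)+L(y).
\end{equation}

For $k<j$, let $w'_k$ consist of the last $M_{k,j}$ letters of $w_k$. By Lemma~\ref{lem:graph}(2) we have $u_j=w'_1\cdots w'_{j-1}$. We claim that
\begin{equation}\label{eq:trunc}
L(w'_iy)=\max\{L(y),\ L(w_iy)-(\alpha_i-M_{i,j})\}.
\end{equation}
The inequality $\geq$ holds because $w'_iy$ contains $y$ and arises from $w_iy$ by deleting $\alpha_i-M_{i,j}$ letters. Conversely, a weakly increasing subsequence of $w'_iy$ either lies in $y$, or starts in $w'_i$ and can be extended on the left by all the deleted letters.

Combining \eqref{eq:cij} and \eqref{eq:trunc}, we get
\begin{align*}
\min\{M_{i,j},\cocharge_{i,j}(Q)\}&=M_{i,j}-L(w'_iy)+L(y)\\
&=d(w'_iy)-d(y)\\
&=d(w'_i\cdots w'_{j-1}w_j)-d(w'_{i+1}\cdots w'_{j-1}w_j).
\end{align*}
The last equality reads $0=0$ if $M_{i,j}=0$, and otherwise it holds because $w'_k=w_k$ for $i<k<j$ by Lemma~\ref{lem:graph}(4). The sum over $i$ telescopes to $d(u_jw_j)-d(w_j)=d(u_jw_j)$, and the sum over $j$ is then $\dft(\bm T)$.
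\end{proof}

It remains to prove that $G_{\bm\lambda}=D_{\bm\lambda}$. There are two situations in which the two statistics visibly behave alike.

\begin{lemma}\label{lem:alike}
Let $\bm T$ be a filling of a triangle-free horizontal-strip.
\begin{enumerate}
\item If the last cell attacks no cell, then deleting it changes neither $\inv(\bm T)$ nor $\dft(\bm T)$.
\item If every entry of $V_n$ is $1$, then deleting $V_n$ lowers both $\inv(\bm T)$ and $\dft(\bm T)$ by the number of entries greater than $1$ in $U_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\inv$, Part 1 is clear and Part 2 follows from Lemma~\ref{lem:graph}(1). For $\dft$, note that deleting cells keeps a horizontal-strip triangle-free, and that in any triangle-free horizontal-strip
\begin{equation}\label{eq:ends}
\text{some longest weakly increasing subsequence of $u_nw_n$ ends in $w_n$.}
\end{equation}
Indeed, a subsequence inside $u_n$ is no longer than $w_n$ itself, by Lemma~\ref{lem:graph}(3).

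(1) If $V_n$ is a single cell, then $U_n$ is empty and we lose only the term $d(w_n)=0$. Otherwise $r_n-1$ becomes the last cell, because no cell lies in $(r_n-1,r_n)$. So the order of the rows and the sets $U_j$ do not change. By \eqref{eq:ends} for the smaller horizontal-strip, putting back the last entry raises $L(u_nw_n)$ by one, so $d(u_nw_n)$ is unchanged.

(2) We lose only the term $d(u_nw_n)$. By \eqref{eq:ends}, $L(u_nw_n)$ is the number of $1$'s in $u_nw_n$, so $d(u_nw_n)$ counts the other letters.
\end{proof}

We can now prove the theorem, in a form refined by the entry of the last cell.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $a\in[m]$, define
\begin{equation}
\Delta_a(\bm\lambda)=\sum_{\bm T:\ \bm T(r_n)=a}\bigl(q^{\inv(\bm T)}-q^{\dft(\bm T)}\bigr)\bm x^{\bm T}.
\end{equation}
We show by induction on the number of rows that $\Delta_a(\bm\lambda)=0$ for every triangle-free $\bm\lambda$ and every $a$. Summing over $a$ then gives $G_{\bm\lambda}=D_{\bm\lambda}$, which is \eqref{eq:main} by Proposition~\ref{prop:rsk}. If $n=1$, both statistics vanish, so let $n\geq2$.

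\medskip
\emph{The case $a=1$.} Let $U=U_n$, or $U=\{r_{n-1}\}$ if $U_n$ is empty, and let $p=\min U$. Then $U$ consists of all cells of $V_1\cup\cdots\cup V_{n-1}$ that are at least $p$, and its cells are at distance at least $1$ from each other by Lemma~\ref{lem:graph}(3). Let $\bm\nu$ consist of the cells of $V_1\cup\cdots\cup V_{n-1}$ that are at most $p$. It is a triangle-free horizontal-strip with fewer than $n$ rows and last cell $p$.

If $\bm T(r_n)=1$, then every entry of $V_n$ is $1$. Delete $V_n$, and then delete the cells of $U\setminus\{p\}$ from right to left. When its turn comes, each of these cells is last and attacks no cell, because the cell just before it is in $U$. So Lemma~\ref{lem:alike} gives
\[
\inv(\bm T)=\inv(\bm T|_{\bm\nu})+k,\qquad \dft(\bm T)=\dft(\bm T|_{\bm\nu})+k,
\]
where $k$ is the number of entries greater than $1$ in $U_n$.

Now group these fillings by their entries on $U$. Within a group, $k$ and the entry $b=\bm T(p)$ are fixed. Every $p'\in U\setminus\{p\}$ has $p'-1\geq p$, so no cell of $\bm\nu$ other than $p$ has a row neighbour outside $\bm\nu$. Hence $\bm T|_{\bm\nu}$ ranges over all fillings of $\bm\nu$ with last entry $b$. The group therefore contributes a monomial times $\Delta_b(\bm\nu)$, which is zero by induction. Thus $\Delta_1(\bm\lambda)=0$.

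\medskip
\emph{The general case.} Let $\bm\lambda_N$ be obtained by adding the cells $r_n+1,\ldots,r_n+N$ to $V_n$. They attack no cell, so $\bm\lambda_N$ is triangle-free, and by Lemma~\ref{lem:alike}(1) their entries affect neither statistic. If $\bm T(r_n)=a$, these entries form an arbitrary weakly increasing word in $\{a,\ldots,m\}$. Therefore
\begin{equation}\label{eq:poles}
F(z):=\sum_{N\geq0}\bigl(G_{\bm\lambda_N}-D_{\bm\lambda_N}\bigr)z^N=\sum_{a=1}^m\frac{\Delta_a(\bm\lambda)}{(1-x_az)(1-x_{a+1}z)\cdots(1-x_mz)}.
\end{equation}
This is a rational function of $z$ over the field $\mathbb Q(q,\bm x)$, and it is symmetric in $\bm x$ by Propositions~\ref{prop:sym} and~\ref{prop:rsk}. Since $\Delta_1(\bm\lambda)=0$, it has no pole at $z=1/x_1$. By symmetry, it has no pole at any $z=1/x_a$. But if $a$ were least with $\Delta_a(\bm\lambda)\neq0$, then exactly one term on the right of \eqref{eq:poles} would have a pole at $z=1/x_a$, and so would $F$. Hence $\Delta_a(\bm\lambda)=0$ for every $a$.
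\end{proof}

\begin{remark}
Keeping track of boundary entries during an induction is in the spirit of the characteristic functions of partial Dyck paths of Carlsson and Mellit \cite{CM}. Recovering a symmetric expression from its pole at one variable is familiar from the symmetrization formula for Hall--Littlewood polynomials and from Jing's vertex operators \cite{Jing}. We use no result from either source.
\end{remark}

The proof gives slightly more than Theorem~\ref{thm:main}. For triangle-free $\bm\lambda$, the statistics $\inv$ and $\dft$ are equidistributed on the fillings with a prescribed multiset of entries and a prescribed last entry. An explicit bijection realizing this equidistribution, followed by RSK, would give a bijective proof of \eqref{eq:main}.

\end{document}
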